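\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[The Lindenstrauss theorem in every multilinear ideal]{Rank-one changes of variables and the Lindenstrauss theorem in every multilinear ideal}
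\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any continuous multilinear mapping between Banach spaces can be composed, in each variable, with an arbitrarily small rank-one perturbation of the identity so that all the Arens extensions of the new mapping attain their norms at one point. Hence the multilinear Lindenstrauss theorem is valid in \emph{every} normed or quasi-normed ideal, complete or not, and for every range space. For bilinear forms it suffices to change one variable. For forms in three or more variables, and for vector-valued bilinear mappings, an example on $L_1[0,1]$ shows that all the variables are needed and that nuclear perturbations do not suffice. We also find the optimal slice rank of a perturbation which makes a prescribed set of Arens extensions norm attaining.
\end{abstract}

\maketitle

\section*{Introduction}

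By the Bishop-Phelps theorem \cite{BP}, every continuous linear functional on a Banach space is a limit of norm attaining ones. The analogous statement is false for operators \cite{Lind} and for bilinear forms \cite{AAP,Choi}. Lindenstrauss \cite{Lind} found that density is restored for operators if the norm is only required to be attained by the second adjoint. Zizler \cite{Ziz} obtained the same for the first adjoint, and Poliquin and Zizler \cite{PZ} showed that a perturbation of rank one is enough.

For an $N$-linear mapping, the role of the second adjoint is played by its $N!$ Arens extensions \cite{Arens}. These may behave independently: on $\ell_1$, any prescribed set of them can be the set of those which attain the norm \cite{FGMR}. After the bilinear results of Acosta \cite{Aco} and of Aron, Garc\'{\i}a and Maestre \cite{ArGM}, it was proved by Acosta, Garc\'{\i}a and Maestre \cite{AGM} that the mappings whose extensions all attain their norms at a common point are dense. They also obtained this inside several multilinear ideals, with approximation in the ideal norm. The most general results on ideals that we know of are those of Carando, Lassalle and Mazzitelli \cite[Section~1]{CLM}. They cover the Banach ideals of forms which satisfy a multiplicative condition called stability, automatic for $N=3$. For vector-valued mappings they require regularity as well.

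In this paper we remove all of these hypotheses. Theorem~\ref{main} states that for every $N$-linear mapping $\Phi$ there are arbitrarily small operators $R_1,\dots,R_N$ of rank at most one such that all the Arens extensions of
$$
\Phi\circ(I+R_1,\dots,I+R_N)
$$
attain their norms at the same point. This mapping lies in every ideal containing $\Phi$, so the Lindenstrauss theorem holds without stability, regularity or completeness (Corollary~\ref{ideals}). Proposition~\ref{unstable} shows that there are classical Banach ideals which are not stable.

The underlying idea, due to Lindenstrauss and developed in \cite{ArGM,AGM}, is to perturb at an almost norming point so that later almost norming points are tied to it. Composition with a rank-one operator is used for trilinear forms in \cite[Corollary~1.4]{CLM}. The closest technique is that of Falc\'o \cite{Falco}, who recently proved the polynomial Lindenstrauss theorem for all Banach spaces by averaging the contractions $x\mapsto(1-t)x+tf(x)u$ and estimating their ordered compositions. Our Lemma~\ref{chain} uses ordered compositions in the same way. These constructions add up infinitely many corrections, with new functionals at each step. Here one functional for each variable is fixed from the start. The operators we use are then no longer contractions, but the rank does not grow and no limit is taken in the ideal.

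Next, we ask how simple the perturbation can be. The best one could hope for is a nuclear or finite type perturbation, as in the linear case. For bilinear forms this is true, and a single product of two functionals is enough (Theorem~\ref{bilinear}). It is false for forms with $N\ge3$ and for vector-valued mappings with $N\geq 2$ (Theorem~\ref{counter}). The same example shows that, in those cases, none of the operators $R_j$ can be omitted. Finally, Corollary~\ref{rank} gives the exact number of slices (products of a functional in one variable and a mapping in the others) needed to make any given set of Arens extensions norm attaining.

\section{Lindenstrauss theorem in arbitrary multilinear ideals}

We begin with the notation. Banach spaces are nonzero and over $\K=\mathbb R$ or $\mathbb C$. The dual, the closed unit ball and the unit sphere of $X$ are $X'$, $B_X$ and $S_X$. For $\X=X_1\times\dots\times X_N$ we put $B_\X=B_{X_1}\times\dots\times B_{X_N}$, and define $S_\X$ and $B_{\X''}$ likewise. The space $\cL(^N\X;Y)$ of continuous $N$-linear mappings carries the supremum norm. To each permutation $\sigma$ of $\{1,\dots,N\}$ corresponds the \emph{Arens extension} of $\Phi\in\cL(^N\X;Y)$ given by
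\begin{equation}\label{arens}
\overline{\Phi}^{\sigma}(x_1'',\dots,x_N'')(y')=\lim_{\alpha_{\sigma(1)}}\dots\lim_{\alpha_{\sigma(N)}}y'\big(\Phi(x_{1,\alpha_1},\dots,x_{N,\alpha_N})\big),\qquad y'\in Y',
\end{equation}
where $(x_{j,\alpha_j})$ is any bounded net in $X_j$ which is $w^*$-convergent to $x_j''$. This extension takes values in $Y''$ and has norm $\|\Phi\|$. We call $\sigma(1)$ its \emph{outer variable}.

A tuple of operators $\bT=(T_1,\dots,T_N)$, $T_j\in\cL(X_j)$, acts on $\X$ coordinatewise. For $T\in\cL(X_j)$, the tuple with $T$ in the $j$-th place and the identity elsewhere is denoted by $T^{(j)}$. For $\varphi\in X_j'$ and $v\in X_j$, we write $\varphi\otimes v$ for the operator $x\mapsto\varphi(x)v$. A \emph{$j$-slice} is a mapping of the form
$$
(\varphi\otimes_jG)(\x)=\varphi(x_j)\,G(x_1,\dots,x_{j-1},x_{j+1},\dots,x_N),
$$
with $G$ continuous, $(N-1)$-linear and $Y$-valued (a vector of $Y$ if $N=1$).

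Our main result is the following.

\begin{theorem}\label{main}
Let $X_1,\dots,X_N,Y$ be Banach spaces, $\Phi\in\cL(^N\X;Y)$ and $\eps>0$. There are $\varphi_j\in S_{X_j'}$ and $v_j\in X_j$ with $\|v_j\|<\eps$, $1\le j\le N$, and there are $\x''\in B_{\X''}$ and $y'\in B_{Y'}$, such that the mapping
$$
\Psi=\Phi\circ(I+\varphi_1\otimes v_1,\dots,I+\varphi_N\otimes v_N)
$$
satisfies $\overline{\Psi}^{\sigma}(\x'')(y')=\|\Psi\|$ for every permutation $\sigma$.
\end{theorem}

The proof rests on two lemmas about the nonempty sets of almost norming pairs
$$
M(\Psi,\delta)=\{(\x,y')\in B_\X\times B_{Y'}:\ \re y'(\Psi(\x))>\|\Psi\|-\delta\},\qquad\delta>0.
$$
Directly from the definition,
\begin{equation}\label{incl}
M(\Psi,\delta)\subset M(\Theta,\delta+2\|\Psi-\Theta\|)\qquad\text{for all }\Psi,\Theta\in\cL(^N\X;Y).
\end{equation}
We let a tuple of operators act on pairs by $\bT(\x,y')=(\bT\x,y')$. For $\eta>0$, let $\cO(\bT,\eta)$ be the set of those $\Psi\in\cL(^N\X;Y)$ for which
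$$
\bT\big(M(\Psi,\delta)\big)\subset M(\Psi,\eta')\qquad\text{for some }\delta>0\text{ and some }0<\eta'<\eta .
$$
This set is open. Indeed, if $d=2\|\Theta-\Psi\|<\min\{\delta,\eta-\eta'\}$, then $\bT$ maps $M(\Theta,\delta-d)$ into $M(\Theta,\eta'+d)$ by \eqref{incl}. Consequently the sets
$$
\cO_j(\varphi,\eta)=\bigcup_{u\in X_j}\cO\big((\varphi\otimes u)^{(j)},\eta\big)\qquad\text{and}\qquad\cO_j(\eta)=\bigcup_{\varphi\in X_j'}\cO_j(\varphi,\eta)
$$
are open, and
$$
\cG=\bigcap_{j=1}^N\ \bigcap_{n\in\N}\cO_j(1/n)
$$
is a $G_\delta$ subset of $\cL(^N\X;Y)$. Note that $0\in\cG$.

\begin{lemma}\label{chain}
If $\Psi\in\cG$, there are $\x''\in B_{\X''}$ and $y'\in B_{Y'}$ such that $\overline{\Psi}^{\sigma}(\x'')(y')=\|\Psi\|$ for every permutation $\sigma$.
\end{lemma}

\begin{proof}
For $k\in\N$ let $j(k)\in\{1,\dots,N\}$ be congruent to $k$ modulo $N$. Starting with $\delta_1=1$, choose recursively operators $R_k$ on $X_{j(k)}$ of rank at most one and numbers $0<\delta_{k+1}\le\delta_k/2$ such that
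\begin{equation}\label{step}
R_k^{(j(k))}\big(M(\Psi,\delta_{k+1})\big)\subset M(\Psi,\delta_k).
\end{equation}
Take $(\x^m,y_m')\in M(\Psi,\delta_m)$ for each $m$, and a free ultrafilter $\mathfrak F$ on $\N$. Let $y'$ be the $w^*$-limit of $(y'_m)$ along $\mathfrak F$. For $m>k$, the vectors $R_kx^m_{j(k)}$ lie in the unit ball of the range of $R_k$, which is compact. So they converge in norm along $\mathfrak F$ to some $b_k\in B_{X_{j(k)}}$.

Let $k_1,\dots,k_N$ satisfy $j(k_i)=i$ for all $i$, let $k$ be the least of these distinct numbers, and let $m$ exceed all of them. Apply the maps $R_{k_i}^{(i)}$ to $(\x^m,y'_m)$ in decreasing order of $k_i$. By \eqref{step},
$$
\big((R_{k_1}x_1^m,\dots,R_{k_N}x_N^m),y_m'\big)\in M(\Psi,\delta_k).
$$
Passing to the limit in $m$, we get
\begin{equation}\label{mixed}
\re y'\big(\Psi(b_{k_1},\dots,b_{k_N})\big)\ge\|\Psi\|-\delta_{k}.
\end{equation}
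Let $x_i''$ be the $w^*$-limit of $(b_{i+nN})_n$ along $\mathfrak F$. Taking iterated limits in \eqref{mixed}, in any order $\sigma$, gives $\re\overline{\Psi}^{\sigma}(\x'')(y')\ge\|\Psi\|$. Since $|\overline{\Psi}^{\sigma}(\x'')(y')|\le\|\Psi\|$, the lemma follows.
\end{proof}

The point of the next lemma is that the functional $\varphi$ is given in advance.

\begin{lemma}\label{key}
Suppose that $\Psi=\Theta+\varphi\otimes_jG$ with $\|\Theta\|<\|\Psi\|$, and let $\eta>0$. Then there are vectors $w\in X_j$ of arbitrarily small norm such that
$$
\Psi\circ(I+\varphi\otimes w)^{(j)}\in\cO_j(\varphi,\eta).
$$
\end{lemma}

\begin{proof}
After rescaling the mappings and $\eta$, we may assume $\|\Psi\|=1$. Put
$$
r(\delta)=\sup\{|\varphi(x_j)|:(\x,y')\in M(\Psi,\delta)\},\qquad\rho=\inf_{\delta>0}r(\delta).
$$
The function $r$ is nondecreasing, and $1-\delta<\|\Theta\|+|\varphi(x_j)|\,\|G\|$ on $M(\Psi,\delta)$. Hence $\rho\ge(1-\|\Theta\|)/\|G\|>0$. Let $C=\|\varphi\|/\rho\ge1$. Fix $0<\theta<1$ with $5\theta<\eta$, and then $\delta_0>0$ such that $r_0=r(\delta_0)$ satisfies $(1-\theta)r_0<\rho$.

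Let $t>0$ be any number with $3tC\le\min\{\delta_0,\theta\}$. Since $r(t\theta)\ge\rho$, there is $(\ba,b')\in M(\Psi,t\theta)$ with $|\varphi(a_j)|>(1-\theta)r_0$. Define
$$
u=\frac{|\varphi(a_j)|}{r_0\,\varphi(a_j)}\,a_j,\qquad R=\varphi\otimes u .
$$
Then $\|u\|\le1/r_0$, $\|R\|\le C$, and $Ra_j=\lambda a_j$ with $\lambda=|\varphi(a_j)|/r_0>1-\theta$. Moreover,
\begin{equation}\label{ball}
\|Rx_j\|\le1\qquad\text{whenever }(\x,y')\in M(\Psi,\delta_0).
\end{equation}
The mapping $\Psi_t=\Psi\circ(I+tR)^{(j)}=\Psi+t\,\Psi\circ R^{(j)}$ satisfies $\|\Psi_t-\Psi\|\le tC$ and
$$
\|\Psi_t\|\ge(1+t\lambda)\re b'(\Psi(\ba))\ge\big(1+t(1-\theta)\big)(1-t\theta)\ge1+t-3t\theta .
$$

Now take $(\x,y')\in M(\Psi_t,t\theta)$. Since $t\theta+2tC\le\delta_0$, this pair belongs to $M(\Psi,\delta_0)$ by \eqref{incl}. Thus $R^{(j)}\x\in B_\X$ by \eqref{ball}. Also,
$$
1+t\re y'\big(\Psi(R^{(j)}\x)\big)\ge\re y'(\Psi_t(\x))>1+t-4t\theta .
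$$
Therefore $(R^{(j)}\x,y')\in M(\Psi,4\theta)\subset M(\Psi_t,5\theta)$, again by \eqref{incl}. This shows that $\Psi_t\in\cO_j(\varphi,\eta)$. So we may take $w=tu$, whose norm is at most $t/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{chain} it suffices to obtain $\Psi\in\cG$. The case $\Phi=0$ is trivial and $\cG$ is invariant under positive multiples, so we assume $\|\Phi\|=1$. Let $s=\eps/2$. Choose $\ba\in S_\X$ with $\|\Phi(\ba)\|>1/(1+s)$, and $\varphi_j\in S_{X_j'}$ with $\varphi_j(a_j)=1$. For $\bv\in\X$ put
$$
\Phi_\bv=\Phi\circ(I+\varphi_1\otimes v_1,\dots,I+\varphi_N\otimes v_N),
$$
which depends continuously on $\bv$. Let $\bv^j$ be the tuple obtained from $\bv$ by replacing $v_j$ with $0$. The set
$$
W=\{\bv\in\X:\ \|v_j\|<\eps\ \text{ and }\ \|\Phi_{\bv^j}\|<\|\Phi_\bv\|\ \text{ for all }j\}
$$
is open. It contains $\bv=s\ba$, because for this tuple
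$$
\|\Phi_{\bv}\|\ge(1+s)^N\|\Phi(\ba)\|>(1+s)^{N-1}\ge\|\Phi_{\bv^j}\|.
$$

Let $\bv\in W$. The difference $\Phi_\bv-\Phi_{\bv^j}$ has the form $\varphi_j\otimes_jG$, so Lemma~\ref{key} applies to $\Phi_\bv$ and $\varphi_j$. In addition,
\begin{equation}\label{semigroup}
(I+\varphi_j\otimes v_j)(I+\varphi_j\otimes w)=I+\varphi_j\otimes\big(v_j+w+\varphi_j(w)v_j\big).
\end{equation}
Hence the mappings given by the lemma are of the form $\Phi_{\tilde\bv}$, with $\tilde\bv$ as close to $\bv$ as we wish. It follows that each open set $\{\bv\in W:\Phi_\bv\in\cO_j(1/n)\}$ is dense in $W$. By Baire's theorem, $\Phi_\bv\in\cG$ for some $\bv\in W$.
\end{proof}

We turn to ideals. All that we use about a normed or quasi-normed ideal $(\U,\|\cdot\|_\U)$ of $N$-linear mappings is the following. Each $\U(\X;Y)$ is a linear subspace of $\cL(^N\X;Y)$ on which $\|\cdot\|\le\|\cdot\|_\U$. For $\Phi\in\U(\X;Y)$ and $T_j\in\cL(X_j)$, the mapping $\Phi\circ\bT$ belongs to $\U(\X;Y)$ and
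$$
\|\Phi\circ\bT\|_\U\le\|\Phi\|_\U\|T_1\|\cdots\|T_N\| .
$$

\begin{corollary}\label{ideals}
Let $\U$ be any normed or quasi-normed ideal of $N$-linear mappings, and let $X_1,\dots,X_N,Y$ be Banach spaces. The mappings in $\U(\X;Y)$ whose Arens extensions all attain the supremum norm at one $N$-tuple are $\|\cdot\|_\U$-dense in $\U(\X;Y)$. In fact, they contain a dense $G_\delta$ set.
\end{corollary}

\begin{proof}
The set $\cG\cap\U(\X;Y)$ is a $G_\delta$ in $\U(\X;Y)$, since the inclusion into $\cL(^N\X;Y)$ is continuous. Given $\Phi\in\U(\X;Y)$ and $0<\eps<1$, let $\Psi\in\cG$ be the mapping constructed above. It belongs to $\U(\X;Y)$. Expanding by multilinearity, $\Psi-\Phi$ is a sum of $2^N-1$ mappings $\Phi\circ\bT$ with $\|\Phi\circ\bT\|_\U\le\eps\|\Phi\|_\U$. So $\cG\cap\U(\X;Y)$ is dense, and Lemma~\ref{chain} completes the proof.
\end{proof}

Let us check that this goes beyond \cite[Theorem~1.2]{CLM} even for Banach ideals of forms. For $N=4$, stability at $\X$ requires in particular that
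\begin{equation}\label{stable}
\x\mapsto\Phi(x_1,x_2,a_3,a_4)\,\Phi(a_1,a_2,x_3,x_4)
\end{equation}
belong to the ideal for all $\ba\in\X$ whenever $\Phi$ does. A $4$-linear form is \emph{absolutely $2$-summing} if $(\Phi(x_1^n,\dots,x_4^n))_n\in\ell_2$ whenever the four sequences $(x_j^n)_n$ are weakly $2$-summable. These forms constitute a Banach ideal.

\begin{proposition}\label{unstable}
The ideal of absolutely $2$-summing $4$-linear forms is not stable at $\ell_2\times\ell_2\times\ell_2\times\ell_2$.
\end{proposition}

\begin{proof}
Let $(e_n)_{n\ge0}$ be the canonical basis, $B(x,y)=\sum_{n\ge1}x(n)y(n)$, and
$$
\Phi(\x)=B(x_1,x_2)\,x_3(0)x_4(0)+x_1(0)x_2(0)\,B(x_3,x_4).
$$
Each summand has a linear functional as a factor, so $\Phi$ is absolutely $2$-summing. For $\ba=(e_0,e_0,e_0,e_0)$ the form \eqref{stable} is $B(x_1,x_2)B(x_3,x_4)$. It equals $1$ at $(e_n,e_n,e_n,e_n)$ for all $n\ge1$, although $(e_n)$ is weakly $2$-summable.
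\end{proof}

\section{Perturbations with fewer slices}

Changing the variables one at a time, we see that the difference $\Psi-\Phi$ in Theorem~\ref{main} is a sum of $N$ slices, one for each variable. In this section we give two situations in which fewer are enough. The first is that of bilinear forms, where $1$-slices and $2$-slices coincide.

\begin{theorem}\label{bilinear}
Let $\Phi$ be a continuous bilinear form on $X_1\times X_2$ and $\eps>0$. There is an operator $R$ on $X_1$ of rank at most one, with $\|R\|<\eps$, such that both Arens extensions of $\Psi=\Phi\circ(I+R,I)$ take the value $\|\Psi\|$ at the same point of $B_{X_1''}\times B_{X_2''}$. In particular, $\Psi-\Phi$ is the product of two linear functionals.
\end{theorem}

\begin{proof}
Assume $\|\Phi\|=1$. For $(\varphi,v)\in X_1'\times X_1$ let $\Phi_{\varphi,v}=\Phi\circ(I+\varphi\otimes v,I)$, that is,
$$
\Phi_{\varphi,v}(x_1,x_2)=\Phi(x_1,x_2)+\varphi(x_1)\psi(x_2),\qquad\text{where }\psi=\Phi(v,\cdot).
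$$
The set $W=\{(\varphi,v):\|\varphi\|\|v\|<\eps,\ \|\Phi_{\varphi,v}\|>1\}$ is open. It contains the pair $(\varphi_1,sa_1)$ from the proof of Theorem~\ref{main}. If $(\varphi,v)\in W$ and $\Psi=\Phi_{\varphi,v}$, then Lemma~\ref{key} applies with $\Theta=\Phi$, both to $\varphi$ in the first variable and to $\psi$ in the second. The resulting mappings are
$$
\Psi\circ(I+\varphi\otimes w)^{(1)}=\Phi_{\varphi,\,v+w+\varphi(w)v},\qquad
\Psi\circ(I+\psi\otimes w)^{(2)}=\Phi_{\varphi+\Psi(\cdot,w),\,v}.
$$
So the open sets $\{(\varphi,v)\in W:\Phi_{\varphi,v}\in\cO_j(1/n)\}$ are dense in $W$ for $j=1,2$ and all $n$. We conclude by Baire's theorem and Lemma~\ref{chain}.
\end{proof}

The second situation arises when only some extensions are required to attain the norm. For instance, a single slice takes care of $(N-1)!$ of them.

\begin{theorem}\label{partial}
Let $N\ge2$, $\Phi\in\cL(^N\X;Y)$, $\eps>0$ and $\emptyset\ne J\subset\{1,\dots,N\}$. There are $j$-slices $K_j$ with $\|K_j\|<\eps$, $j\in J$, such that the Arens extensions of $\Phi+\sum_{j\in J}K_j$ with outer variable in $J$ all attain their norms at the same $N$-tuple.
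\end{theorem}

\begin{proof}
Assume $\|\Phi\|=1$ and $\eps<1$, and let $s=\eps/2$. Take $\x^0\in S_\X$ with $\|\Phi(\x^0)\|>1-s$, and $\varphi_i\in S_{X_i'}$ with $\varphi_i(x_i^0)=1$. Consider the Banach space of families $\bG=(G_j)_{j\in J}$, where $G_j$ is a continuous $Y$-valued multilinear mapping of the variables other than the $j$-th. Put $\Phi_\bG=\Phi+\sum_{j\in J}\varphi_j\otimes_jG_j$ and
$$
W=\{\bG:\ \|G_j\|<\eps\ \text{ and }\ \|\Phi_\bG-\varphi_j\otimes_jG_j\|<\|\Phi_\bG\|\ \text{ for all }j\in J\}.
$$
This open set is nonempty. Indeed, for $G_j=s\big(\prod_{i\ne j}\varphi_i\big)\Phi(\x^0)/\|\Phi(\x^0)\|$ we have
$$
\|\Phi_\bG\|>1+(|J|-1)s\ge\|\Phi_\bG-\varphi_j\otimes_jG_j\| .
$$
Composing $\Phi_\bG$ with $(I+\varphi_j\otimes w)^{(j)}$ amounts to changing $G_j$ by at most $\|\Phi_\bG\|\|w\|$. By Lemma~\ref{key} and Baire's theorem, the set
$$
D=\{\bG\in W:\ \Phi_\bG\in\cO_j(\varphi_j,\eta)\text{ for all }j\in J\text{ and }\eta>0\}
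$$
is therefore dense in $W$.

Let $\cS$ consist of the sets $\{j\}$ and $\{j,k\}$ with $j\in J$ and $k\notin J$, and let $q=|\cS|$. For a tuple of operators $\bR$ and $S\in\cS$, let $\bR_S$ have $R_i$ in the places $i\in S$ and the identity elsewhere. Consider the open set
$$
\cP(\eta)=\bigcup_{\bR}\ \bigcap_{S\in\cS}\cO(\bR_S,\eta),
$$
where $\bR$ runs over the tuples of operators of rank at most one. We claim that $\{\bG\in W:\Phi_\bG\in\cP(\eta)\}$ is dense in $W$ for every $\eta>0$.

Take $\bG\in D$, write $\Psi=\Phi_\bG$ and $c=\|\Psi\|$, and fix $\theta>0$ with $(q+3)\theta<\eta$. There are $\delta>0$ and operators $R_j=\varphi_j\otimes u_j$, $j\in J$, such that each $R_j^{(j)}$ maps $M(\Psi,\delta)$ into $M(\Psi,\theta)$. For $t>0$ pick $(\ba,b')\in M(\Psi,t\theta)$. For $k\notin J$ pick an operator $R_k$ of rank at most one with $\|R_k\|\le1$ and $R_ka_k=a_k$. Define
$$
\Psi_t=\Psi+t\sum_{S\in\cS}\Psi\circ\bR_S .
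$$
If $S\cap J=\{j\}$, then $\Psi\circ\bR_S=\varphi_j\otimes_jH$ with $\|H\|\le c\|u_j\|$. Thus $\Psi_t=\Phi_{\bG(t)}$, where $\bG(t)\to\bG$ as $t\to0$. Let $t$ be so small that $t\theta+2\|\Psi_t-\Psi\|\le\min\{\delta,\theta\}$. Since $\bR_S\ba=R_j^{(j)}\ba$ when $S\cap J=\{j\}$, evaluation at $(\ba,b')$ gives
$$
\|\Psi_t\|>c-t\theta+tq(c-\theta).
$$
Any $(\x,y')\in M(\Psi_t,t\theta)$ belongs to $M(\Psi,\delta)$, so $\bR_S\x\in B_\X$ for all $S\in\cS$. The last inequality and $\re y'(\Psi(\x))\le c$ yield
$$
\sum_{S\in\cS}\Big(c-\re y'\big(\Psi(\bR_S\x)\big)\Big)<(q+2)\theta .
$$
All the terms are nonnegative. Hence $(\bR_S\x,y')\in M(\Psi,(q+2)\theta)\subset M(\Psi_t,(q+3)\theta)$ for each $S$. So $\Psi_t\in\cP(\eta)$, which proves the claim.

By Baire's theorem, there is $\bG\in W$ such that $\Psi=\Phi_\bG$ belongs to $\cP(\eta)$ for all $\eta>0$. Choose recursively numbers $\delta_n\downarrow0$ and tuples $\bR^n$ of operators of rank at most one such that $\bR^n_S$ maps $M(\Psi,\delta_{n+1})$ into $M(\Psi,\delta_n)$ for all $S\in\cS$. Let $a_i^n\in S_{X_i}$ be a vector whose span contains the range of $R_i^n$, and take $(\x^m,y_m')\in M(\Psi,\delta_m)$. Let $x_i''$ and $y'$ be the $w^*$-limits of $(a_i^n)_n$ and $(y'_m)_m$ along a free ultrafilter.

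Suppose that $j=\sigma(1)\in J$ and $n_{\sigma(1)}<\dots<n_{\sigma(N)}<m$. Put $S_i=\{i\}$ for $i\in J$ and $S_i=\{j,i\}$ for $i\notin J$. Apply the maps $\bR^{n_i}_{S_i}$ to $(\x^m,y_m')$, successively for $i=\sigma(N),\dots,\sigma(1)$. The resulting pair lies in $M(\Psi,\delta_{n_j})$. For every $i$, the last operator acting on the $i$-th coordinate is $R_i^{n_i}$, so this coordinate ends up as $\lambda_ia_i^{n_i}$ with $|\lambda_i|\le1$. Therefore
$$
\big|y_m'\big(\Psi(a_1^{n_1},\dots,a_N^{n_N})\big)\big|>\|\Psi\|-\delta_{n_j}.
$$
Taking limits in $m,n_{\sigma(N)},\dots,n_{\sigma(1)}$, in this order, we obtain $|\overline{\Psi}^{\sigma}(\x'')(y')|=\|\Psi\|$.
\end{proof}

\section{A counterexample on $L_1$ and the optimal number of slices}

We now show that the preceding results are sharp. Throughout this section all the domain spaces are $L_1=L_1[0,1]$, and we are in one of the two cases
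$$
N\ge3,\ Y=\K\qquad\text{or}\qquad N\ge2,\ Y=L_\infty[0,1].
$$
For $1\le j\le N$, let $\cK_j$ be the closed linear span, in the supremum norm, of the following mappings:
\begin{enumerate}[\upshape (a)]
\item the $k$-slices with $k\ne j$;
\item if $Y=\K$, the products $G((x_i)_{i\in S})\,H((x_i)_{i\notin S})$ of two continuous multilinear forms, with $2\le|S|\le N-2$;
\item if $Y=\K$, the integral forms $\x\mapsto\int_\Xi\xi_1(x_1)\cdots\xi_N(x_N)\,d\mu(\xi)$, where $\mu$ is a regular Borel measure on $\Xi=(B_{L_1'},w^*)^N$.
\end{enumerate}
By (a), every $\cK_j$ contains the finite type mappings, hence also the approximable and the nuclear ones.

\begin{theorem}\label{counter}
In each of the two cases above there is an $N$-linear mapping $\Phi\colon L_1\times\dots\times L_1\to Y$ of norm one with the following property. If $1\le j\le N$, $K\in\cK_j$ and $\|K\|<1/2$, then no Arens extension of $\Phi+K$ with outer variable $j$ attains its norm.
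\end{theorem}

As in Choi's counterexample to the bilinear Bishop-Phelps theorem on $L_1$ \cite{Choi}, we work with bounded kernels. Let $\T=\mathbb R/\mathbb Z$ and $\Omega=\T^{2N}$. Let $Z=\{0\}$ in the scalar case and $Z=\T$ in the vector-valued case. All groups carry their Haar probability. We identify $L_1$ with $L_1(\Omega)$ and $Y$ with $L_\infty(Z)$, and put $\Gamma=\Omega^N\times Z$. The projective tensor product of $L_1$-spaces is the $L_1$-space of the product measure \cite{DF}. Hence the formula
$$
\Phi_A(f_1,\dots,f_N)(z)=\int_{\Omega^N}A(\omega_1,\dots,\omega_N,z)f_1(\omega_1)\cdots f_N(\omega_N)\,d\omega
$$
defines an isometry $A\mapsto\Phi_A$ from $L_\infty(\Gamma)$ onto the space of continuous $N$-linear mappings. We call $A$ the kernel of $\Phi_A$.

Fix a Borel function $\gamma\colon\T\to\N$ such that each set $E_n=\{\gamma=n\}$ meets every nonempty open set in positive measure. To obtain one, take a countable base $(I_l)$ of nonempty open sets and choose recursively pairwise disjoint nowhere dense compact sets $C_{n,l}\subset I_l$ of positive measure. Then put $\gamma=n$ on $\bigcup_lC_{n,l}$ and $\gamma=1$ at the remaining points.

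Write $\omega_i=(s_{ik},t_{ik})_{k=1}^N$. For $1\le k\le N$ define on $\Gamma$
$$
u_k=\sum_{i=1}^Ns_{ik},\qquad w_k=z+\sum_{i\ne k}t_{ik},\qquad
F_k=\Big(1-\frac1{\gamma(u_k)}\Big)\one_{\{\gamma(u_k)=\gamma(w_k)\}} .
$$
Our mapping is $\Phi=\Phi_F$, where $F=F_1\cdots F_N$. The $2N$ variables $u_k,w_k$ are independent and uniformly distributed, so $\|F\|_\infty=1$.

From now on $j$ is fixed. Consider the surjective homomorphism $\pi=(u_j,w_j)\colon\Gamma\to\T^2$ and the conditional expectation $\E\colon L_\infty(\Gamma)\to L_\infty(\T^2)$ given $\pi$. Since $\E$ averages over the cosets of $\ker\pi$, it maps continuous functions to continuous functions. Define
$$
\cA=\Big\{A\in L_\infty(\Gamma):\ \inf_{P\in C(\Gamma)}\big\|\E|A-P|\big\|_\infty=0\Big\}.
$$
By truncation, the infimum may be restricted to $\|P\|_\infty\le\|A\|_\infty$. It follows that $\cA$ is a closed subalgebra of $L_\infty(\Gamma)$. Part (i) of the next lemma is a variant of the classical Steinhaus theorem on sums of sets of positive measure.

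\begin{lemma}\label{algebra}
The algebra $\cA$ has the following properties.
\begin{enumerate}[\upshape (i)]
\item For $A\in\cA$ and $n\in\N$, the essential supremum of $|A|$ on $\pi^{-1}(E_n\times E_n)$ equals $\|A\|_\infty$.
\item $\cA$ contains $F_k$ for every $k\ne j$, and the kernel of every member of $\cK_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\le b<\|A\|_\infty$. The function $B=(|A|-b)^+$ is nonzero and belongs to $\cA$, because $\zeta\mapsto(|\zeta|-b)^+$ is $1$-Lipschitz. Thus $\E B$ is a limit of continuous functions in $L_\infty(\T^2)$, and so it has a continuous representative. This representative is nonnegative and nonzero, hence positive on some open rectangle. The rectangle meets $E_n\times E_n$ in positive measure, so $B$ has positive integral over $\pi^{-1}(E_n\times E_n)$. This gives (i).

(ii) Call a set of coordinates (among $s_{ik}$, $t_{ik}$ and, if $Z=\T$, also $z$) \emph{free} if it omits at least one coordinate occurring in $u_j$ and at least one occurring in $w_j$. A free set of coordinates is independent of $\pi$. If $A$ and $P$ depend only on the same free set, then $\E|A-P|$ is the constant $\|A-P\|_1$. So every bounded measurable function of a free set belongs to $\cA$.

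For $k\ne j$, the function $F_k$ depends on a free set. So does any function which does not involve $\omega_k$. Also, the coordinates of any single $\omega_i$ form a free set. Indeed, if $i=j$ or $N\ge3$, they omit some $\omega_k$ with $k\neq j$. In the remaining case $Z=\T$, and they omit $s_{jj}$ and $z$. Hence each kernel in (a) or (b) is a product of two members of $\cA$.

Finally, consider an integral form as in (c). The operator $L_1(\Omega)\to L_\infty(|\mu|)$ which sends $f$ to $\xi\mapsto\xi_i(f)$ has a kernel $h_i$ on $\Omega\times\Xi$ with $|h_i|\le1$. The kernel of the form is
$$
A(\omega)=\int_\Xi h_1(\omega_1,\xi)\cdots h_N(\omega_N,\xi)\,d\mu(\xi).
$$
Approximate $h_i$ within $\eta$ in $L_1(d\omega\times d|\mu|)$ by a finite sum $\tilde h_i=\sum_lP_{il}\,\one_{\Xi_{il}}$, where the sets $(\Xi_{il})_l$ are disjoint, $P_{il}\in C(\Omega)$ and $|P_{il}|\le1$. Replacing each $h_i$ by $\tilde h_i$ in the formula gives a continuous function $P$, and
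$$
|A-P|(\omega)\le\sum_{i=1}^N\int_\Xi|h_i-\tilde h_i|(\omega_i,\xi)\,d|\mu|(\xi).
$$
Each summand depends on a single $\omega_i$, so $\|\E|A-P|\|_\infty\le N\eta$. Thus $A\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
We denote the kernel of $K\in\cK_j$ also by $K$. Put $\Psi=\Phi+K$, $\kappa=\|K\|<1/2$, $Q=\prod_{k\ne j}F_k$ and $c=\|Q+K\|_\infty$. Since $\|Q\|_\infty=1$, we have $c\ge1-\kappa>\kappa$. From $F+K=F_j(Q+K)+(1-F_j)K$ we get
\begin{equation}\label{pointwise}
|F+K|\le\kappa+(c-\kappa)F_j\qquad\text{almost everywhere.}
\end{equation}
On $\pi^{-1}(E_n\times E_n)$ we have $F_j=1-1/n$, and so $|F+K|\ge|Q+K|-1/n$. By Lemma~\ref{algebra}, $Q+K\in\cA$ and $\|F+K\|_\infty\ge c-1/n$ for every $n$. Together with \eqref{pointwise}, this gives $\|\Psi\|=c$.

Suppose that $\sigma(1)=j$ and $\|\overline{\Psi}^{\sigma}(\x'')\|=c$ for some $\x''\in B_{\X''}$. Each $x_i''$ has norm one, so it is the $w^*$-limit of a net $(f_{i,\alpha_i})$ in the unit sphere of $L_1$. Passing to subnets, we may assume that the probability densities $g_{i,\alpha_i}=|f_{i,\alpha_i}|$ are also $w^*$-convergent in $L_1''$. By a state we mean a positive linear functional with value $1$ at the constant function $1$. For each state $\tau$ on $Y$, the formula
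$$
m_\tau(A)=\lim_{\alpha_{\sigma(1)}}\dots\lim_{\alpha_{\sigma(N)}}\tau\big(\Phi_A(g_{1,\alpha_1},\dots,g_{N,\alpha_N})\big)
$$
defines a state on $L_\infty(\Gamma)$. The limits exist by \eqref{arens}.

As a Banach lattice, $Y$ is a space of continuous functions on a compact set. So for every $y'\in B_{Y'}$ there is a state $\tau$ with $|y'(y)|\le\tau(|y|)$ for all $y\in Y$. By \eqref{pointwise},
$$
|\overline{\Psi}^{\sigma}(\x'')(y')|\le m_\tau(|F+K|)\le\kappa+(c-\kappa)\,m_\tau(F_j).
$$
Taking the supremum over $y'$, we obtain
\begin{equation}\label{supone}
\sup_\tau m_\tau(F_j)=1.
\end{equation}
Write $U=\gamma(u_j)$ and $V=\gamma(w_j)$. For $n\in\N$ we have $\one_{\{U\le n\}}\le n(1-F_j)$. The number $m_\tau(\one_{\{U\le n\}})$ does not depend on $\tau$, because $U$ does not involve $z$. Hence \eqref{supone} implies
\begin{equation}\label{escape}
m_\tau(\one_{\{U\le n\}})=0\qquad\text{for all }n\text{ and }\tau .
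\end{equation}

Now fix $\tau$. For a probability density $g$ on $\Omega$, let $m_{\tau,g}$ be the state defined like $m_\tau$, but with $g$ in the $j$-th variable and only the $N-1$ inner limits taken. Since $j$ is the outer variable,
\begin{equation}\label{outer}
m_\tau(A)=\lim_{\alpha_j}m_{\tau,g_{j,\alpha_j}}(A)\qquad\text{for all }A\in L_\infty(\Gamma).
\end{equation}
We need two observations. First, $V$ does not involve $\omega_j$, so the numbers $p_n=m_{\tau,g}(\one_{\{V\le n\}})$ do not depend on $g$. They increase to a limit $p\le1$. Second, whatever the values of the other variables, the set of those $\omega_j$ for which $U>l$ has the same measure $\lambda_l$ as $\{\gamma>l\}\subset\T$. Since $\lambda_l\to0$, for each fixed $g$ we have
$$
m_{\tau,g}(\one_{\{U>l\}})\le\sup\Big\{\int_Eg:\ E\subset\Omega\text{ of measure }\lambda_l\Big\}\xrightarrow[l\to\infty]{}0 .
$$
The function $F_j$ vanishes unless $U=V$, so for $n<l$,
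$$
F_j\le\one_{\{U\le n\}}+\one_{\{n<V\le l\}}+\one_{\{U>l\}} .
$$
Applying $m_{\tau,g}$ and letting $l\to\infty$, we get
$$
m_{\tau,g}(F_j)\le m_{\tau,g}(\one_{\{U\le n\}})+p-p_n .
$$
By \eqref{outer} and \eqref{escape}, $m_\tau(F_j)\le p-p_n$ for every $n$. Thus $m_\tau(F_j)=0$ for every state $\tau$, which contradicts \eqref{supone}.
\end{proof}

\begin{corollary}\label{sharp}
Let $\Phi$ be the mapping of Theorem~\ref{counter}.
\begin{enumerate}[\upshape (i)]
\item If $K$ is approximable (for instance, nuclear) or an integral form, and $\|K\|<1/2$, then no Arens extension of $\Phi+K$ attains its norm.
\item Let $R_1,\dots,R_N$ be norm limits of finite rank operators on $L_1$, with $\prod_k(1+\|R_k\|)<3/2$. If $R_j=0$, then no Arens extension of $\Phi\circ(I+R_1,\dots,I+R_N)$ with outer variable $j$ attains its norm.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $K$ belongs to every $\cK_j$. In (ii), expanding by multilinearity shows that the difference with $\Phi$ has norm less than $1/2$ and is a limit of sums of $k$-slices with $k\ne j$.
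\end{proof}

The least number of slices adding up to a given mapping is its \emph{slice rank}, a notion due to Tao. For forms, allowing also the products in (b) gives the \emph{partition rank} of Naslund; see \cite{Nas} for both. Let $\Sigma$ be a nonempty set of permutations. Let $r(\Sigma)$ be the least $r$ with the following property: every $N$-linear form, on any Banach spaces, has arbitrarily small perturbations of slice rank at most $r$ after which the extensions indexed by $\Sigma$ attain their norms at a common point. Define $r_{\rm vec}(\Sigma)$ in the same way for mappings with values in arbitrary Banach spaces.

\begin{corollary}\label{rank}
Let $N\ge2$ and $J=\{\sigma(1):\sigma\in\Sigma\}$. Then
$$
r_{\rm vec}(\Sigma)=|J|\qquad\text{and}\qquad r(\Sigma)=\begin{cases}1&\text{if }N=2,\\ |J|&\text{if }N\ge3.\end{cases}
$$
These values do not change if the extensions are allowed to attain their norms at different points. For forms, they do not change if slice rank is replaced by partition rank.
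\end{corollary}

\begin{proof}
The upper bounds are Theorems~\ref{bilinear} and~\ref{partial}. A sum of fewer than $|J|$ slices, or products as in (b), belongs to $\cK_j$ for some $j\in J$. So Theorem~\ref{counter} gives the lower bound $|J|$ in the cases stated. For bilinear forms $r(\Sigma)\ge1$, because $\sum_{n\ge1}(1-1/n)x(n)y(n)$ does not attain its norm on the reflexive space $\ell_2\times\ell_2$.
\end{proof}

\subsection*{Final remark}
When $X_1=\dots=X_N$, the operators in Theorem~\ref{main} differ in general from one variable to another. The construction therefore need not preserve symmetry, and we make no claim about approximation within the class of symmetric mappings, which is the subject of \cite[Theorem~3.1]{CLM}.

\end{document}
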